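\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bbm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\G}{\mathsf{G}}\newcommand{\M}{\mathsf{M}}\newcommand{\V}{\mathsf{V}}
\newcommand{\Q}{\mathsf{Q}}\newcommand{\Z}{\mathsf{Z}}
\renewcommand{\O}{\mathsf{O}}\renewcommand{\P}{\mathsf{P}}\renewcommand{\S}{\mathsf{S}}
\newcommand{\Set}{\mathsf{Set}}\newcommand{\Sset}{\mathsf{SSet}}
\newcommand{\dSet}{\mathsf{dSet}}\newcommand{\CHau}{\mathsf{CHau}}
\newcommand{\GOp}{\mathsf{GOp}}\newcommand{\SOp}{\mathsf{SOp}}
\newcommand{\Psh}{\widehat{\Psi}}
\newcommand{\CR}{\mathsf{CRe}}\newcommand{\CN}{\mathsf{CNer}}\newcommand{\hcN}{\mathit{hcN}_d}
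\newcommand{\Bor}{\mathsf{Bor}}\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ho}{\mathsf{ho}}\newcommand{\Ho}{\mathsf{Ho}}\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Aut}{\mathsf{Aut}}\newcommand{\Int}{\mathsf{Int}}\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\unit}{\mathbbm{1}}\newcommand{\uc}{\underline{c}}
\newcommand{\dqed}{\hfill$\diamond$}

\begin{document}
\title{Rectification of Infinity Group Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an action operad $\G$, Yau defined infinity $\G$-operads and showed that coherent nerves of entrywise fibrant $\G$-operads are examples. We prove that, for every $\G$, infinity $\G$-operads are the fibrant objects of a model category, and that the coherent nerve is a Quillen equivalence from simplicial $\G$-operads to this model category. In particular, up to weak equivalence there are no other examples. Infinity braided operads and infinity ribbon operads turn out to be equivalent to infinity symmetric operads over the little $2$-disc operad and over its framed version, respectively.

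We also treat a general monoidal model category $\M$ with a cofibrant unit and an interval. Whenever $\G$-operads in $\M$ carry the Dwyer-Kan model structure, the coherent nerve is a right Quillen functor, and it is a Quillen equivalence if and only if $\M$ models spaces.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

This paper determines the homotopy theory of infinity group operads. An action operad $\G$ is a sequence of groups $\G(n)$, such as the symmetric, braid, ribbon, or cactus groups, that can act on the inputs of operations. In \cite{yau} Yau constructed a category $\Psi^{\G}$ of $\G$-trees and defined an \emph{$\infty$-$\G$-operad} as a $\Psi^{\G}$-presheaf with fillers for inner horns. For a monoidal model category $\M$ with a cofibrant unit $\unit$ and an interval $J$, he also constructed a coherent realization-nerve adjunction
\begin{equation}\label{adj}
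\CR_{\M} : \Set^{(\Psi^{\G})^{\mathrm{op}}} \rightleftarrows \GOp(\M) : \CN_{\M}.
\end{equation}
His theory culminates in the theorem that the coherent nerve of an entrywise fibrant $\G$-operad is an $\infty$-$\G$-operad \cite[Theorem 17.6.4]{yau}. That theorem does not say whether all $\infty$-$\G$-operads arise in this way, or whether the coherent nerve loses information.

We have two objectives. The first is to answer both questions in the simplicial case, with no hypothesis on $\G$.

\begin{theorem}\label{main1}
Let $\G$ be an action operad.
\begin{enumerate}
\item The category of $\Psi^{\G}$-presheaves has a left proper combinatorial model structure whose cofibrations are the normal monomorphisms and whose fibrant objects are exactly the $\infty$-$\G$-operads.
\item The category $\GOp(\Sset)$ has a model structure whose weak equivalences are the Dwyer-Kan equivalences and whose fibrations are the isofibrations.
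\item For $\M=\Sset$ and $J=\Delta^1$, the adjunction \eqref{adj} is a Quillen equivalence.
\item Both model categories are Quillen equivalent to the category of simplicial symmetric operads over the operad $K\G$ with entries $E\G(n)\times_{\G(n)}S_n$.
\end{enumerate}
\end{theorem}

The second objective is to answer the same questions for the other base categories in Yau's theorem. We say that $\M$ \emph{models spaces} if the derived mapping space functor $\Map(\unit,-):\Ho(\M)\to\Ho(\Sset)$ is an equivalence. We say that \emph{rectification holds in $\M$} if, for each normal presheaf $X$ and each entrywise fibrant $\G$-operad $\O$, a morphism $\CR_{\M}X\to\O$ is a Dwyer-Kan equivalence exactly when its adjoint $X\to\CN_{\M}\O$ is a weak equivalence. This is the condition that defines a Quillen equivalence, but it makes sense without a model structure on $\GOp(\M)$.

\begin{theorem}\label{main2}
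Let $\G$ be an action operad, and let $\M$ be a monoidal model category with a cofibrant unit and an interval.
\begin{enumerate}
\item On entrywise fibrant $\G$-operads, $\CN_{\M}$ sends Dwyer-Kan equivalences to weak equivalences and isofibrations to fibrations.
\item If $\M$ models spaces, then rectification holds in $\M$.
\item If $\M$ is cofibrantly generated, then the converse of (2) is true.
\item Suppose that the Dwyer-Kan equivalences and the isofibrations are the weak equivalences and the fibrations of a model structure on $\GOp(\M)$. Then \eqref{adj} is a Quillen adjunction. It is a Quillen equivalence if and only if $\M$ models spaces.
\end{enumerate}
\end{theorem}

Yau's theorem is the case of Theorem \ref{main2}(1) in which the target is terminal.

For the symmetric group operad $\S$, the model structures and the Quillen equivalence in Theorem \ref{main1} are due to Cisinski and Moerdijk \cite{cm11,cm13}, and we use their theorems as input. For the planar group operad $\P$, Doherty and Hackney \cite{dh} obtained the equivalence by slicing over the associative operad. To our knowledge, no other case has been treated. Slicing alone is not enough once an augmentation $\G(n)\to S_n$ has a kernel, because the functor from $\Psi^{\G}$ to the dendroidal category $\Omega$ is then not faithful. Our main observation is that this functor induces an equivalence after \emph{both} sides are sliced, one over the coherent nerve of $E\G$ and the other over the coherent nerve of $K\G$.

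Several ingredients are borrowed. The transfer of a model structure from the slice over a normal resolution of the point follows \cite[Section 3]{cm11}. Our analysis of acyclic cofibrations of operads follows the outline of \cite{bergner} and \cite[Section 1]{cm13}. The operads $E\G$ and their symmetrizations come from Fiedorowicz \cite{fie}, Salvatore and Wahl \cite{sw}, and Corner and Gurski \cite{cg}. The symmetric cubical sets in Section \ref{sec:base} are a commutative variant of those of Isaacson \cite{isaacson}; related model structures appear in \cite{arakawa,doherty}, and a cubical approach to nerves of enriched categories appears in \cite{legrignou}.

In Section \ref{sec:trees} we compare $\G$-trees with ordinary trees. In Section \ref{sec:borel} we define Borel constructions for $\G$-operads and for presheaves, and show that they commute with coherent nerves. Sections \ref{sec:model} and \ref{sec:rect} prove Theorem \ref{main1}, and Section \ref{sec:base} proves Theorem \ref{main2}. Section \ref{sec:change} treats a change of the action operad and the main examples.

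\subsection{Categorical Conventions}\label{sec:conv}

Throughout, $\G$ is an action operad, with augmentation $\omega:\G\to\S$ and initial morphism $\iota:\P\to\G$. Operads are colored, and morphisms may change the color set. For an operad $\O$ in $\Set$ or $\Sset$, let $\O[n]$ be the coproduct of all its $n$-ary entries $\O(\uc;d)$.

The letter $\M$ denotes a closed symmetric monoidal model category with a cofibrant unit and an \emph{interval} $J$. This means that $J$ is a commutative monoid with unit $0:\unit\to J$, an absorbing element $1:\unit\to J$, and a counit $J\to\unit$, such that $(0,1):\unit\amalg\unit\to J$ is a cofibration and the counit is a weak equivalence. In $\Sset$ we use $\Delta^1$ with the maximum operation, and we drop the subscripts in \eqref{adj}.

The \emph{homotopy category} $\ho(\O)$ of $\O\in\GOp(\M)$ has the colors as objects and the sets $\Ho(\M)(\unit,\O(c;d))$ as morphism sets. A morphism $f$ is a \emph{Dwyer-Kan equivalence} if it is an entrywise weak equivalence and $\ho(f)$ is essentially surjective. It is an \emph{isofibration} if it is an entrywise fibration and $\ho(f)$ is an isofibration of categories.

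We use the following facts from \cite{yau}.
\begin{itemize}
\item[(Y1)] For a morphism $\varphi:\G^1\to\G^2$ of action operads, restriction $\varphi^*$ has a color-preserving left adjoint $\varphi_!$. In $\Set$ and $\Sset$ it satisfies $(\varphi_!\O)[n]=\O[n]\times_{\G^1(n)}\G^2(n)$ (Sections 8.1 and 10.1).
\item[(Y2)] Sending a $\G$-tree $(T,\sigma)$ to the $\G$-operad $\G^T=\iota_!\P^T$, freely generated by the vertices of the planar tree $T$, is a full and faithful functor $\Psi^{\G}\to\GOp(\Set)$ (Section 12.3).
\end{itemize}
We may therefore replace $\Psi^{\G}$ by the equivalent category $\Psi$ whose objects are planar trees and whose morphisms $S\to T$ are the morphisms $\G^S\to\G^T$. We write $\Psh$ for its presheaf category and $\Psi[T]$ for a representable presheaf. Since $\omega_!\G^T$ is the symmetric operad $\Omega(T)$ of \cite{mw07}, the functor $\omega_!$ induces a functor
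\[p:\Psi\to\Omega.\]
A \emph{subtree} of $T$ is $T$ itself or an iterated outer face of $T$.
\begin{itemize}
\item[(Y3)] The functor $\CR_{\M}$ is the Yoneda extension of $T\mapsto W^{\G}T$, the Boardman-Vogt construction of $\G^T$. There are isomorphisms $W^{\G}T\cong\iota_!W^{\P}T$, natural for planar morphisms, and $\omega_!W^{\G}T\cong WT$, natural on $\Psi$. Here $WT$ is the usual symmetric construction. The planar operad $W^{\P}T$ has the entry $J^{\otimes\Int(T')}$ at the profile of each subtree $T'$, and its other entries are initial. Composition gives length $1$ to the new internal edge, and an inner coface gives it length $0$ (Sections 11.4, 11.6, 17.1, and 17.5).
\end{itemize}
In $\Sset$ it follows that there are isomorphisms, natural on $\Psi$,
\begin{equation}\label{wpullback}
\pi_0W^{\G}T\cong\G^T,\qquad W^{\G}T\cong\G^T\times_{\omega^*\Omega(T)}\omega^*WT.
\end{equation}
Indeed, in arity $n$ both sides of the second isomorphism are the coproduct of $(\Delta^1)^{\Int(T')}\times\G(n)$ over the subtrees $T'$ with $n$ inputs.
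\begin{itemize}
\item[(Y4)] The $\G$-operads with a fixed color set are the algebras over a colored symmetric operad in $\Set$, whose operations are $\G$-trees with a vertex ordering (Section 9.3). The symmetric groups act freely on these operations.
\end{itemize}
Call a $\G$-operad \emph{cofibrant with fixed colors} if, among $\G$-operads with its color set, it has the lifting property against entrywise acyclic fibrations. If $\M$ is cofibrantly generated, then (Y4), \cite[Theorem 6.3.1]{wy}, and \cite[Theorem A.8]{grso} give a semi-model structure for each color set. Explicitly:
\begin{itemize}
\item[(SM)] With the color set fixed, each object receives an entrywise acyclic fibration from a cofibrant object. Cofibrant objects are entrywise cofibrant. Each morphism with a cofibrant domain factors as an entrywise weak equivalence followed by an entrywise fibration.
\end{itemize}
For $\M=\Sset$ this is a model structure \cite[Theorem 2.1]{bm07}.

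Finally, we use the following theorems of Cisinski and Moerdijk.
\begin{itemize}
\item[(CM1)] The category $\dSet$ of dendroidal sets has a left proper combinatorial model structure. Its cofibrations are the normal monomorphisms, generated by the inclusions $\partial\Omega[T]\to\Omega[T]$. Over a normal object, every monomorphism is a cofibration. The fibrant objects are the inner Kan complexes. A morphism between them is a fibration if and only if it is an inner fibration that $\tau_d$ sends to an isofibration. Here $\tau_d$ is left adjoint to the dendroidal nerve \cite[1.4--1.8, 2.4, 2.6(a,b)]{cm11}.
\item[(CM2)] The Dwyer-Kan equivalences and the isofibrations define a right proper cofibrantly generated model structure on $\SOp(\Sset)$. Let $\eta$ be the terminal category. There is a set of functors $\eta\to H$, where each $H$ is a cofibrant simplicial category on $\{0,1\}$ with weakly contractible morphism spaces, such that an entrywise fibration is an isofibration if and only if it has the right lifting property against this set \cite[1.14, 1.15, 1.20]{cm13}.
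\item[(CM3)] Let $H$ be a category on $\{0,1\}$, and let $H_0$ be its full subcategory on $0$. Every pushout of $H_0\to H$ in $\SOp(\Set)$ is an entrywise bijection \cite[Lemma 1.29]{cm13}.
\item[(CM4)] The adjunction $W_!:\dSet\rightleftarrows\SOp(\Sset):\hcN$ is a Quillen equivalence \cite[Theorem 8.15]{cm13}. Moreover, $\pi_0W_!\cong\tau_d$.
\end{itemize}

\section{Group Trees are Locally Trees}\label{sec:trees}

Although $p$ is neither full nor faithful in general, we show in this section that it is an equivalence on slice categories. We then describe the cells from which presheaves and their coherent realizations are built.

\begin{definition}
A $\G$-operad $\Q$ in $\Set$ or $\Sset$ is \emph{$\G$-free} if $\G(n)$ acts freely on $\Q[n]$ for each $n\geq0$.
\end{definition}

\begin{lemma}\label{descent}
If $\Q$ is $\G$-free, then $\omega_!:\GOp/\Q\to\SOp/\omega_!\Q$ is an equivalence, with inverse $\Z\mapsto\omega^*\Z\times_{\omega^*\omega_!\Q}\Q$.
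\end{lemma}

\begin{proof}
The two functors are adjoint and preserve colors, so we may check the unit and the counit in each arity and each simplicial degree. For a free $\G(n)$-set $A$, taking orbits identifies $\G(n)$-sets over $A$ with sets over $A/\G(n)$. The $S_n$-set $A\times_{\G(n)}S_n$ is free and has the same orbit set. Thus $-\times_{\G(n)}S_n$ is an equivalence from $\G(n)$-sets over $A$ to $S_n$-sets over $A\times_{\G(n)}S_n$. Now apply (Y1).
\end{proof}

\begin{lemma}\label{recognition}
Suppose $\Q\in\GOp(\Set)$ is $\G$-free and $\omega_!\Q=\Omega(S)$ for a tree $S$. Then $S$ has a planar structure for which $\G^S\cong\Q$ over $\omega^*\Omega(S)$.
\end{lemma}

\begin{proof}
We have $\Q[n]/\G(n)=\Omega(S)[n]/S_n$. For each vertex $v$, choose an operation $x_v$ of $\Q$ in the orbit corresponding to $v$. Its input profile orders the inputs of $v$. These orderings form a planar structure, and $v\mapsto x_v$ defines a morphism $\G^S\to\Q$. Its image under $\omega_!$ is the identity of $\Omega(S)$, so it is an isomorphism by Lemma \ref{descent}.
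\end{proof}

\begin{proposition}\label{local}
For each planar tree $T$, the functor $\Psi/T\to\Omega/pT$ induced by $p$ is an equivalence.
\end{proposition}

\begin{proof}
The operad $\G^T$ is $\G$-free, and hence so is every $\G$-operad over it. Lemma \ref{descent} gives full faithfulness. Together with Lemma \ref{recognition}, it also gives essential surjectivity.
\end{proof}

Consequently, the left Kan extension $p_!$ restricts to an equivalence
\[\Psh/\Psi[T]\simeq\dSet/\Omega[T].\]
Let $\partial\Psi[T]$ and $\Lambda^e\Psi[T]$ be the subobjects corresponding to the boundary and to the horn at an internal edge $e$. The inner and outer cofaces of \cite[Section 14.1]{yau} are precisely the morphisms that $p$ sends, up to isomorphism, to elementary inner and outer faces. So the $\Lambda^e\Psi[T]$ are the inner horns of \cite[Section 16.2]{yau}. An \emph{inner fibration} is a morphism with the right lifting property against their inclusions.

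We also note that every subobject of $\Psi[T]$ is the colimit of the poset of faces of $T$ that it contains. This holds because each element of $\Omega[T]$ lies in a smallest face.

\begin{definition}
A monomorphism $X\to Y$ in $\Psh$ is \emph{normal} if $\Aut_{\Psi}(T)$ acts freely on $Y(T)\setminus X(T)$ for every $T$. A presheaf $Y$ is \emph{normal} if $\varnothing\to Y$ is normal.
\end{definition}

\begin{proposition}\label{normal}
The normal monomorphisms are closed under retracts, and they are exactly the transfinite composites of pushouts of the inclusions $\partial\Psi[T]\to\Psi[T]$. The cells may be attached in order of non-decreasing number of vertices.
\end{proposition}

\begin{proof}
The category $\Psi/T\simeq\Omega/pT$ has only identity automorphisms, so $\Psi[T]$ and its boundary inclusion are normal. Closure under pushouts, transfinite composites, and retracts is immediate from the definition.

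Conversely, let $X\subsetneq Y$ be normal. Choose $y\in Y(T)\setminus X(T)$ with as few vertices in $T$ as possible. Then $y$ sends $\partial\Psi[T]$ into $X$. We claim that
\[X\amalg_{\partial\Psi[T]}\Psi[T]\to Y\]
is injective. It is then again normal, and transfinite induction finishes the proof.

A morphism $\phi:S\to T$ lies outside $\partial\Psi[T]$ exactly when $p\phi$ is a composite of degeneracies and isomorphisms. In that case each edge of $S$ is in the image of a section of $p\phi$, and each such section lifts to a section of $\phi$ by Proposition \ref{local}. In particular, $\phi^*y\notin X$.

Suppose $\phi^*y=\psi^*y$ for two such morphisms $\phi,\psi:S\to T$. For a section $s$ of $\phi$, we have $(\psi s)^*y=y$. So the endomorphism $\psi s$ lies outside $\partial\Psi[T]$, and counting vertices shows that it is an automorphism. It is the identity by normality. Thus every section of $\phi$ is a section of $\psi$. It follows that $p\phi$ and $p\psi$ agree on edges, so they are equal. Proposition \ref{local} now gives $\psi=\phi\theta$ for some $\theta\in\Aut_{\Psi}(S)$. Since $\theta$ fixes $\phi^*y\notin X$, it is the identity. This proves the claim.
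\end{proof}

\begin{remark}
Suppose $\G(1)$ is non-trivial, as in the ribbon case. Two distinct morphisms from the $1$-corolla to the exceptional edge are split epimorphisms that differ by an automorphism of their domain. They admit no cocone, because slices of $\Psi$ have only identity automorphisms. So $\Psi$ is not an EZ-category in this case, contrary to \cite[Section 14.4]{yau}. This is why we gave a direct proof of Proposition \ref{normal}, and why freeness is required of degenerate elements too.\dqed
\end{remark}

The next lemma extends the lifting argument of \cite[Theorem 7.1]{mw09} and \cite[Theorem 17.6.4]{yau}.

\begin{lemma}\label{cells}
Let $f$ be a morphism in $\GOp(\M)$.
\begin{enumerate}
\item If $X$ is normal, then $\CR_{\M}X$ is cofibrant with fixed colors. Its color set is $X(\uparrow)$, where $\uparrow$ is the exceptional edge.
\item If $f$ is an entrywise acyclic fibration and is surjective on colors, then $\CN_{\M}f$ has the right lifting property against normal monomorphisms.
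\item If $f$ is an entrywise fibration, then $\CN_{\M}f$ is an inner fibration.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A\in\M$, let $\Cor_n[A]$ be the $\G$-operad with colors $0,\ldots,n$ freely generated by $A$ in the profile $(1,\ldots,n;0)$. Suppose $T$ has at least one vertex, $n$ inputs, and $k$ internal edges. Let $\partial J^k\to J^{\otimes k}$ be the $k$-fold pushout product of $\unit\amalg\unit\to J$, which is a cofibration. We claim that the realization of $\partial\Psi[T]\to\Psi[T]$ is a pushout of
\[\Cor_n[\partial J^k]\to\Cor_n[J^{\otimes k}].\]

By (Y3), a morphism $\Psi[T]\to\CN_{\M}\O$ consists of a coloring of the edges and, for each subtree $T'$ with a vertex, a morphism $x_{T'}$ from $J^{\otimes\Int(T')}$ to the corresponding entry of $\O$. The only condition is that, on each face $t_e=1$, the morphism $x_{T'}$ is the operadic composite of the morphisms for the two subtrees obtained by cutting $T'$ at $e$.

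The boundary is the colimit of the proper faces of $T$, with their induced planar structures. So a morphism $\partial\Psi[T]\to\CN_{\M}\O$ provides the coloring and the $x_{T'}$ for $T'\neq T$. These prescribe $x_T$ on the faces $t_e=1$. The only further data are the top cubes of the inner faces $T/e$, which prescribe $x_T$ on the faces $t_e=0$. The compatibility conditions say exactly that these prescriptions define a morphism on $\partial J^k$. Extensions to $\Psi[T]$ therefore correspond, naturally in $\O$, to extensions of that morphism to $J^{\otimes k}$. This proves the claim.

A cell of shape $\uparrow$ adjoins one color. Assertions (1) and (2) now follow from Proposition \ref{normal}. For the horn $\Lambda^e\Psi[T]$, the same argument applies with the face $t_e=0$ omitted. This replaces one factor of the pushout product by the acyclic cofibration $1:\unit\to J$, which proves (3).
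\end{proof}

\section{Borel Construction}\label{sec:borel}

In this section we set up the comparison with the symmetric theory. The base category is $\Sset$.

Let $E\G$ be the one-colored $\G$-operad whose $n$th entry is the nerve of the translation category of $\G(n)$ \cite[Section 4.5]{yau}. It is $\G$-free, and its entries are contractible Kan complexes. Define
\[K\G=\omega_!E\G,\qquad \cE=\CN(E\G)\in\Psh,\qquad \cK=\hcN(K\G)\in\dSet.\]
Each $K\G(n)$ is a Kan complex with a free $S_n$-action, so $\cK$ is fibrant. It is also normal. Indeed, a non-identity automorphism of a tree fixes some vertex while permuting its inputs non-trivially, so it cannot fix a morphism $WT\to K\G$. By Lemma \ref{cells}(2), the morphism $\cE\to *$ has the right lifting property against normal monomorphisms. In particular, every normal presheaf maps to $\cE$.

\begin{proposition}\label{global}
The functor between categories of elements
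\[\Psi/\cE\to\Omega/\cK,\qquad (e:W^{\G}T\to E\G)\mapsto(\omega_!e:WT\to K\G),\]
is an equivalence. Therefore $\cE$ is normal, and $p_!$ induces an equivalence
\[\Psh/\cE\simeq\dSet/\cK\]
that matches boundary inclusions and inner horn inclusions on the two sides.
\end{proposition}

\begin{proof}
For full faithfulness, consider $e':W^{\G}S\to E\G$ and $e:W^{\G}T\to E\G$. Suppose $f:pS\to pT$ satisfies $\omega_!e\circ Wf=\omega_!e'$. By Lemma \ref{descent}, there is a unique $\psi:W^{\G}S\to W^{\G}T$ over $E\G$ with $\omega_!\psi=Wf$. Put $\phi=\pi_0\psi:\G^S\to\G^T$. Then $p\phi=f$, and $\psi=W^{\G}\phi$ by \eqref{wpullback}. This lift of $f$ is unique, since any $\phi$ is recovered as $\pi_0W^{\G}\phi$.

For essential surjectivity, let $b:WS\to K\G$. By Lemma \ref{descent}, the operad
\[\Q=\omega^*WS\times_{\omega^*K\G}E\G\]
is $\G$-free, and $\omega_!$ sends $\Q\to E\G$ to $b$. Each $E\G(n)\to K\G(n)$ is a covering of a union of components. The components of $(WS)[n]$ are cubes, so each component of $\Q[n]$ maps isomorphically onto one of them. Hence
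\[\Q\cong\pi_0\Q\times_{\omega^*\Omega(S)}\omega^*WS.\]
Suppose $g\in\G(n)$ preserves a component of $\Q[n]$. Then $\omega(g)$ is the identity, because $S_n$ acts freely on $\Omega(S)[n]$. So $g$ acts on that component by a map over the cube, which must be the identity. Thus $g$ is trivial, and $\pi_0\Q$ is $\G$-free. Since $\omega_!\pi_0\Q=\Omega(S)$, Lemma \ref{recognition} and \eqref{wpullback} give a planar structure on $S$ with $W^{\G}S\cong\Q$ over $\omega^*WS$. The composite $W^{\G}S\to E\G$ is a preimage of $b$.

The remaining assertions follow from the normality of $\cK$ and from Proposition \ref{local}.
\end{proof}

\begin{definition}
The \emph{Borel constructions} are the functors
\begin{align*}
\Bor&:\GOp(\Sset)\to\SOp(\Sset)/K\G, & \Bor(\O)&=\omega_!(\O\times E\G),\\
\Bor&:\Psh\to\dSet/\cK, & \Bor(X)&=p_!(X\times\cE).
\end{align*}
\end{definition}

Both are right adjoints. Under the equivalences in Lemma \ref{descent} and Proposition \ref{global}, their left adjoints forget the morphism to $E\G$ or to $\cE$.

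\begin{proposition}\label{commute}
There is a natural isomorphism $\Bor\circ\CN\cong\hcN\circ\Bor$ over $\cK$.
\end{proposition}

\begin{proof}
The functors $\omega_!\CR$ and $W_!p_!$ from $\Psh/\cE$ to $\SOp(\Sset)/K\G$ preserve colimits and agree on representables. So they are isomorphic. On these slices $\omega_!$ and $p_!$ are equivalences. Passing to right adjoints gives $p_!\CN\cong\hcN\,\omega_!$ on $\GOp(\Sset)/E\G$. Apply this to $\O\times E\G$, noting that $\CN$ preserves products.
\end{proof}

\begin{lemma}\label{detect}
A morphism $f$ of simplicial $\G$-operads is a Dwyer-Kan equivalence, or an isofibration, if and only if $\Bor(f)$ is one.
\end{lemma}

\begin{proof}
The entry $\Bor(\O)(\uc;d)$ is the quotient of
\[\Bigl(\coprod_{\sigma\in S_n}\O(\uc\sigma;d)\Bigr)\times E\G(n)\]
by a free action of $\G(n)$. An equivariant map between free actions is a weak equivalence, or a Kan fibration, if and only if the induced map of quotients is one. This settles the entrywise conditions.

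Next, $\ho(\Bor\,\O)=\ho(\O)/\G(1)$. By the equivariance axioms, $g\in\G(1)$ acts on a morphism by composition, on either side, with the automorphism obtained by letting $g$ act on an identity. So a morphism is invertible if and only if its orbit is. A lift of an orbit can be translated by $\G(1)$ to a lift of any given representative. Thus passing to orbits affects neither essential surjectivity nor the isofibration property.
\end{proof}

The argument about orbits in the last paragraph applies over any base category.

\section{Model Structure for Infinity Group Operads}\label{sec:model}

This section proves Theorem \ref{main1}(1). We need a standard transfer principle; compare \cite{dch}.

\begin{lemma}\label{transfer}
Let $L:\mathsf{A}\rightleftarrows\mathsf{C}:U$ be an adjunction, with $\mathsf{A}$ a left proper combinatorial model category and $\mathsf{C}$ locally presentable. Suppose that $U$ preserves colimits, that $UL$ preserves cofibrations, and that each unit $A\to ULA$ is a weak equivalence. Then $\mathsf{C}$ has a left proper combinatorial model structure with weak equivalences and fibrations created by $U$. It is generated by the images under $L$ of the generators of $\mathsf{A}$, and the adjunction is a Quillen equivalence.
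\end{lemma}

\begin{proof}
By $2$-out-of-$3$, the functor $UL$ preserves acyclic cofibrations. Since $U$ preserves colimits, it sends each relative cell complex on images of acyclic cofibrations to an acyclic cofibration. So \cite[Theorem 11.3.2]{hirschhorn} applies. Left properness follows because $U$ preserves pushouts and cofibrations. Finally, $LA\to C$ is a weak equivalence if and only if the composite $A\to ULA\to UC$ is one.
\end{proof}

For a presheaf $X$, write $h(X)$ for the underlying category of the operad $\tau_d\Bor(X)$.

\begin{theorem}\label{model}
The functor $\Bor:\Psh\to\dSet/\cK$ creates a left proper combinatorial model structure on $\Psh$ and is a right Quillen equivalence. Moreover:
\begin{enumerate}
\item The cofibrations are the normal monomorphisms.
\item The fibrant objects are the $\infty$-$\G$-operads.
\item A morphism $f$ between $\infty$-$\G$-operads is a fibration if and only if it is an inner fibration and $h(f)$ is an isofibration.
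\item A morphism $f$ between normal presheaves is a weak equivalence if and only if $p_!f$ is one.
\end{enumerate}
\end{theorem}

\begin{proof}
Transport the slice model structure from $\dSet/\cK$ to $\Psh/\cE$. Its cofibrations are the monomorphisms, because $\cK$ is normal. We apply Lemma \ref{transfer} to the forgetful functor $L:\Psh/\cE\to\Psh$ and its right adjoint $U=-\times\cE$. Both functors preserve colimits and monomorphisms.

The unit at $a:A\to\cE$ is the graph $A\to A\times\cE$, which is a section of the projection $r:A\times\cE\to A$. This projection has the right lifting property against boundary inclusions. Regard it as a morphism over $\cE$ by means of $a$ and $ar$. Proposition \ref{global} then shows that $p_!r$ is an acyclic fibration of dendroidal sets. Its section is therefore a weak equivalence. Weak equivalences in $\dSet/\cK$ do not depend on the structure maps to $\cK$, so the unit is a weak equivalence and Lemma \ref{transfer} applies.

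Every normal presheaf $A$ maps to $\cE$, so the natural weak equivalence $p_!r:\Bor(A)\to p_!A$ proves (4). The generating cofibrations are the boundary inclusions of the representables that map to $\cE$, that is, of all representables. So (1) follows from Proposition \ref{normal}.

Again because every representable maps to $\cE$, a morphism $f$ is an inner fibration if and only if $f\times\cE$ has the lifting property against inner horns over $\cE$. Equivalently, $\Bor(f)$ is an inner fibration. Thus every fibrant object is an $\infty$-$\G$-operad.

Conversely, let $X$ be an $\infty$-$\G$-operad. Then $\Bor(X)\to\cK$ is an inner fibration between inner Kan complexes. By (CM4), the counit $W_!\cK\to K\G$ is a Dwyer-Kan equivalence of one-colored operads, so $\tau_d\cK\cong\pi_0K\G$. The space $K\G(1)=E\G(1)/\G(1)$ is connected. Hence the underlying category of $\tau_d\cK$ is terminal, and every functor to it is an isofibration. By (CM1), the morphism $\Bor(X)\to\cK$ is a fibration. This proves (2), and (3) also follows from (CM1).
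\end{proof}

\section{Coherent Nerve is a Quillen Equivalence}\label{sec:rect}

Here we finish the proof of Theorem \ref{main1}. For operads the Borel construction need not preserve pushouts, so Lemma \ref{transfer} is unavailable. The next lemma supplies the control over pushouts that we need.

\begin{lemma}\label{pushout}
Let $H$ be a simplicial category on $\{0,1\}$, with full subcategory $H_0$ on $0$. Every pushout $\O\to\O'$ of $\iota_!H_0\to\iota_!H$ in $\GOp(\Sset)$ is an entrywise isomorphism.
\end{lemma}

\begin{proof}
Pushouts are computed in each simplicial degree, so we may assume that $H$ and $\O$ are discrete. Let $L$ be the left adjoint of $\Bor$. The functor
\[\pi_0L:\SOp(\Sset)/K\G\to\GOp(\Set)\]
preserves colimits. It also preserves entrywise isomorphisms, since
\[(\pi_0L\Z)(\uc;d)=\pi_0\bigl(\Z(\uc;d)\times_{K\G(n)}E\G(n)\bigr).\]
For discrete $\Q$ we have $\pi_0L\Bor(\Q)\cong\pi_0(\Q\times E\G)\cong\Q$. Therefore $\O\to\O'$ is the image under $\pi_0L$ of
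\begin{equation}\label{borpushout}
\Bor(\O)\to\Bor(\O)\amalg_{\Bor(\iota_!H_0)}\Bor(\iota_!H).
\end{equation}
Now $\Bor(\iota_!H)$ is concentrated in arity $1$. It is thus a simplicial category on $\{0,1\}$, and $\Bor(\iota_!H_0)$ is its full subcategory on $0$. Applying (CM3) in each simplicial degree shows that \eqref{borpushout} is an entrywise isomorphism.
\end{proof}

\begin{theorem}\label{opmodel}
The Dwyer-Kan equivalences and the isofibrations define a cofibrantly generated model structure on $\GOp(\Sset)$. The functor $\Bor:\GOp(\Sset)\to\SOp(\Sset)/K\G$ is a right Quillen equivalence.
\end{theorem}

\begin{proof}
The category $\GOp(\Sset)$ is essentially algebraic, hence locally presentable. By Lemma \ref{detect} and \cite[Theorem 11.3.2]{hirschhorn}, the model structure exists provided that each morphism with the left lifting property against isofibrations is a Dwyer-Kan equivalence.

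By (CM2), applied to underlying simplicial categories, isofibrations are detected by lifting against the morphisms
\[\Cor_n[\Lambda^m_k]\to\Cor_n[\Delta^m]\qquad\text{and}\qquad\iota_!\eta\to\iota_!H.\]
Dwyer-Kan equivalences are closed under retracts and transfinite composition. By the small object argument, it suffices to treat pushouts of these two families.

Consider the class of morphisms that are bijective on colors and have the left lifting property against entrywise Kan fibrations. It is closed under pushouts. Its members are acyclic cofibrations in the model structure for a fixed color set, so they are Dwyer-Kan equivalences. The first family lies in this class.

For the second family, factor $\eta\to H$ through $H_0$. The simplicial monoid $H_0$ is weakly contractible, and it is cofibrant by \cite[Theorem 1.15]{bm13}. So $\iota_!\eta\to\iota_!H_0$ lies in the class above. A pushout of $\iota_!H_0\to\iota_!H$ is an entrywise isomorphism by Lemma \ref{pushout}. It adjoins one color, which is isomorphic to an old color in the homotopy category. Thus it too is a Dwyer-Kan equivalence, and the model structure exists.

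By Lemma \ref{descent}, each unit of $L\dashv\Bor$ is the image under $\omega_!$ of a graph $\Q\to\Q\times E\G$. In each arity this graph is an equivariant weak equivalence between free actions. So the unit is an entrywise weak equivalence that is bijective on colors. Since $\Bor$ creates weak equivalences, the adjunction is a Quillen equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assertions (1) and (2) are contained in Theorems \ref{model} and \ref{opmodel}. Proposition \ref{commute} gives a square of right adjoints
\[\begin{array}{ccc}
\GOp(\Sset)&\xrightarrow{\ \CN\ }&\Psh\\
{\scriptstyle\Bor}\big\downarrow&&\big\downarrow{\scriptstyle\Bor}\\
\SOp(\Sset)/K\G&\xrightarrow{\ \hcN\ }&\dSet/\cK
\end{array}\]
that commutes up to isomorphism. Since $K\G$ is fibrant, the bottom functor is a right Quillen equivalence by (CM4). The vertical functors are right Quillen equivalences that create fibrations and weak equivalences. So $\CN$ is a right Quillen functor, and it is a Quillen equivalence by $2$-out-of-$3$. This proves (3) and (4).
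\end{proof}

\section{Change of Base Categories}\label{sec:base}

In this section we prove Theorem \ref{main2}. A general $\M$ does not come with a monoidal functor from $\Sset$, so we compare both with a category that carries a universal interval.

Let $\square$ be the classical cube category, generated by faces and degeneracies. Cubical sets form a proper combinatorial monoidal model category, and triangulation is a left Quillen equivalence to $\Sset$. The cofibrations are the monomorphisms, generated by the boundary inclusions. The acyclic cofibrations are generated by the open box inclusions. See \cite[Section 8.4]{cisinski} and \cite{jardine}.

\begin{definition}
Let $\square_{\Sigma}$ be the PROP generated by a commutative monoid $I$ with an absorbing element and a counit. Let $\V$ be its presheaf category, with the Day convolution product, and let $i:\square\to\square_{\Sigma}$ be the evident monoidal functor.
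\end{definition}

Explicitly, a morphism $I^{\otimes m}\to I^{\otimes n}$ is an $n$-tuple in which each coordinate is either the constant $1$ or a subset of $\{1,\ldots,m\}$, with the subsets pairwise disjoint. A subset stands for the product of its variables, and the empty subset stands for $0$. The interval of $\M$ determines an adjunction
\[F:\V\rightleftarrows\M:R,\qquad F(I)=J,\]
in which $F$ is strong symmetric monoidal.

\begin{lemma}\label{cubical}
The restriction $i^*$ creates a combinatorial monoidal model structure on $\V$, with a cofibrant unit and with $I$ an interval. The adjunction $F\dashv R$ is a Quillen adjunction. It is a Quillen equivalence if and only if $\M$ models spaces.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma \ref{transfer} for $i_!\dashv i^*$. The object $i_!\partial\square^n$ is the colimit of the proper faces of $I^{\otimes n}$. If an element of $I^{\otimes n}$ lies in a proper face, then it lies in a smallest one, determined by its constant coordinates. So $i_!\partial\square^n\to I^{\otimes n}$ is injective. It follows that $i^*i_!$ preserves monomorphisms.

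The cubical set $i^*(I^{\otimes0})$ is a point. For $n\geq1$, multiplication in the first coordinate gives a homotopy
\[\square^1\otimes i^*(I^{\otimes n})\to i^*(I^{\otimes(n+1)})\to i^*(I^{\otimes n})\]
from the identity to a map that factors through $i^*(I^{\otimes(n-1)})$. By induction, all these cubical sets are contractible. So the unit is a weak equivalence on representables. Since $i^*i_!$ preserves colimits and monomorphisms, skeletal induction and the gluing lemma extend this to all cubical sets. Lemma \ref{transfer} now applies.

The functor $i_!$ is strong monoidal and provides the generators. So $\V$ satisfies the pushout product axiom, its unit is cofibrant, and $I$ is an interval. The functor $Fi_!$ sends boundary inclusions to pushout products of $\unit\amalg\unit\to J$. For an open box inclusion, one factor is replaced by an acyclic cofibration $\unit\to J$. Thus $F$ is a left Quillen functor.

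For $\M=\Sset$, the composite $Fi_!$ is triangulation, so $F$ is a Quillen equivalence. It preserves the unit, and therefore $\V$ models spaces. For general $\M$ and fibrant $A$, we have $\Map_{\M}(\unit,A)\simeq\Map_{\V}(\unit,RA)$. This proves the last assertion.
\end{proof}

Applied entrywise, $F$ and $R$ form an adjunction on $\G$-operads. Since $F$ preserves colimits, monoidal products, and the interval, it preserves Boardman-Vogt constructions. Hence
\begin{equation}\label{basechange}
\CR_{\M}\cong F\circ\CR_{\V},\qquad\CN_{\M}\cong\CN_{\V}\circ R.
\end{equation}
If $\O$ is entrywise fibrant, then so is $R\O$, and $\ho(R\O)\cong\ho(\O)$.

\begin{lemma}\label{adjointdk}
Suppose $\M$ models spaces, $X$ is normal, and $\O$ is entrywise fibrant. Then a morphism $\CR_{\M}X\to\O$ is a Dwyer-Kan equivalence if and only if its adjoint $\CR_{\V}X\to R\O$ is one.
\end{lemma}

\begin{proof}
The entries of $\CR_{\V}X$ are cofibrant by Lemma \ref{cells}(1) and (SM). So the entrywise conditions agree by Lemma \ref{cubical}. The conditions on essential surjectivity agree because the two morphisms coincide on colors and $\ho(R\O)\cong\ho(\O)$.
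\end{proof}

\begin{proposition}\label{rectv}
Rectification holds in $\V$.
\end{proposition}

\begin{proof}
In this proof, $F\dashv R$ is the adjunction for $\M=\Sset$. Consider $f:\CR_{\V}X\to\Q$ with $X$ normal and $\Q$ entrywise fibrant. Choose a cofibrant replacement of $\Q$ with fixed colors. Its coherent nerve maps to $\CN_{\V}\Q$ by an acyclic fibration, by Lemma \ref{cells}(2), so $f$ lifts to the replacement. We may thus assume that $\Q$ is cofibrant with fixed colors.

Put $\Q'=R\,\mathrm{Ex}^{\infty}F\Q$. The natural morphism $u:\Q\to\Q'$ is an entrywise weak equivalence, because the entries of $\Q$ are cofibrant. Using (SM) and the product with fixed colors, factor $(\Id,u)$ as
\[\Q\to\Z\to\Q\times\Q',\]
an entrywise weak equivalence followed by an entrywise fibration. Both $\Z\to\Q$ and $\Z\to\Q'$ are entrywise acyclic fibrations. Their coherent nerves are acyclic fibrations, so $\CN_{\V}u$ is a weak equivalence by $2$-out-of-$3$.

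Now $f$ is a Dwyer-Kan equivalence if and only if $uf$ is one. By Lemma \ref{adjointdk}, this holds if and only if $\CR\,X\to\mathrm{Ex}^{\infty}F\Q$ is one. By Theorem \ref{main1}(3) and \eqref{basechange}, this in turn holds if and only if $X\to\CN_{\V}\Q'$ is a weak equivalence. The previous paragraph allows us to replace $\Q'$ by $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assertion (2) follows from Lemma \ref{adjointdk}, Proposition \ref{rectv}, and \eqref{basechange}.

For an entrywise fibrant $\O\in\GOp(\M)$, put $X_{\O}=\CN_{\M}\O\times\cE$. This presheaf is normal, and its projection to $\CN_{\M}\O$ is an acyclic fibration. By Proposition \ref{rectv}, the natural morphism
\begin{equation}\label{counit}
\CR_{\V}X_{\O}\to R\O
\end{equation}
is a Dwyer-Kan equivalence. It is bijective on colors, since $\cE(\uparrow)$ is a point.

To prove (1), let $f:\O\to\O'$ be a morphism of entrywise fibrant $\G$-operads. If $f$ is a Dwyer-Kan equivalence, then so are $Rf$ and its composite with \eqref{counit}. Proposition \ref{rectv} shows that $X_{\O}\to\CN_{\M}\O'$ is a weak equivalence, and hence so is $\CN_{\M}f$.

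Suppose instead that $f$ is an isofibration. Then $\CN_{\M}f$ is an inner fibration between $\infty$-$\G$-operads by Lemma \ref{cells}(3). The morphism \eqref{counit} and the monoidal Quillen equivalence $\V\to\Sset$ give natural isomorphisms
\[\ho(\O)\cong\ho(\CR_{\V}X_{\O})\cong\ho(\CR\,X_{\O}).\]
We also have
\[\tau_d\Bor(\CN_{\M}\O)\cong\pi_0W_!p_!X_{\O}\cong\pi_0\,\omega_!\CR\,X_{\O}.\]
Together these give $h(\CN_{\M}\O)\cong\ho(\O)/\G(1)$, naturally in $\O$. As in the proof of Lemma \ref{detect}, the functor $h(\CN_{\M}f)$ is an isofibration. So $\CN_{\M}f$ is a fibration by Theorem \ref{model}(3).

Next suppose that rectification holds in $\M$, and assume the hypothesis of either (3) or (4). In both cases, for each normal $X$, there is a Dwyer-Kan equivalence from $\CR_{\M}X$ to an entrywise fibrant $\G$-operad. In case (3) this follows from Lemma \ref{cells}(1) and (SM). We show that the derived counit and the derived unit of $F\dashv R$ are invertible.

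Let $A\in\M$ be cofibrant and fibrant. Its endomorphism $\G$-operad $\O$ is entrywise fibrant, and $\O(0)=A$. By \eqref{counit}, the nullary entry $Y$ of $\CR_{\V}X_{\O}$ is a cofibrant replacement of $RA$. By rectification, $\CR_{\M}X_{\O}\to\O$ is a Dwyer-Kan equivalence. Its nullary entry $FY\to A$ is the derived counit at $A$.

Now let $Y\in\V$ be arbitrary. Consider the one-colored $\G$-operad with $Y$ in arity $0$, the unit in arity $1$, initial entries otherwise, and trivial actions. By (SM), it is entrywise weakly equivalent to a one-colored entrywise fibrant $\G$-operad $\Q$. Put $X=\CN_{\V}\Q\times\cE$. By Proposition \ref{rectv}, the nullary entry $Y'$ of $\CR_{\V}X$ is weakly equivalent to $Y$, and it is cofibrant. Choose a Dwyer-Kan equivalence $\CR_{\M}X\to\O$ with $\O$ entrywise fibrant, and write $FY'\to A$ for its nullary entry. Rectification in $\M$ and in $\V$ shows that $\CR_{\V}X\to R\O$ is a Dwyer-Kan equivalence. Its nullary entry $Y'\to RA$ is the derived unit at $Y'$.

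Thus $\M$ models spaces by Lemma \ref{cubical}. This proves (3) and the corresponding implication in (4).

It remains to see that \eqref{adj} is a Quillen adjunction in the situation of (4). An acyclic fibration of $\G$-operads is surjective on colors, so $\CN_{\M}$ preserves acyclic fibrations by Lemma \ref{cells}(2). It preserves fibrations between fibrant objects by (1). These two properties suffice \cite[Proposition 7.15]{jt}.
\end{proof}

\begin{example}[Spaces, Chain Complexes, and Categories]
Rectification holds in the category $\CHau$ of compactly generated weak Hausdorff spaces, where every object is fibrant. So each $\infty$-$\G$-operad $X$ is weakly equivalent to the coherent nerve of the topological $\G$-operad $\CR_{\CHau}(X\times\cE)$.

The two other base categories in \cite{yau}, besides $\Sset$, are chain complexes and small categories with the folk model structure. Neither models spaces: $\Map(\unit,-)$ is never empty in the first case and is always a $1$-type in the second. So rectification fails in both, for every $\G$.\dqed
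\end{example}

\section{Change of Action Operads}\label{sec:change}

We close by comparing different action operads and identifying the homotopy theories in the main examples.

\begin{corollary}
Let $\varphi:\G^1\to\G^2$ be a morphism of action operads. The induced adjunction $\varphi_!\dashv\varphi^*$ on presheaves is a Quillen adjunction, and $\varphi^*$ reflects weak equivalences between $\infty$-$\G^2$-operads. It is a Quillen equivalence if and only if $\varphi$ is an isomorphism.
\end{corollary}

\begin{proof}
By Proposition \ref{local}, the functor $\varphi_!$ preserves boundary inclusions. Since $p_!\varphi_!\cong p_!$, it preserves weak equivalences between normal presheaves by Theorem \ref{model}(4). The generating acyclic cofibrations lie over $\cE$, so their domains and codomains are normal. Thus $\varphi_!$ is a left Quillen functor.

The coherent nerves commute with $\varphi^*$ \cite[Section 17.4]{yau}. By Theorem \ref{main1}, we may therefore prove the other assertions for simplicial operads. There $\varphi^*$ creates weak equivalences and fibrations, which gives the assertion about reflection. If it is a Quillen equivalence, then the unit at the cofibrant operad $\CR\,\Psi[\Cor_n]=(\G^1)^{\Cor_n}$ is a Dwyer-Kan equivalence. This unit is bijective on colors, and in arity $n$ it is a non-empty coproduct of copies of $\G^1(n)\to\G^2(n)$. So $\varphi$ is bijective. The converse is clear.
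\end{proof}

\begin{corollary}\label{slice}
Let $\Z$ be a one-colored $\G$-free simplicial $\G$-operad with weakly contractible entries. Then the model category for $\infty$-$\G$-operads is connected to $\SOp(\Sset)/\omega_!\Z$ by a zig-zag of Quillen equivalences.
\end{corollary}

\begin{proof}
By freeness and contractibility, both morphisms in
\[\omega_!\Z\leftarrow\omega_!(\Z\times E\G)\rightarrow K\G\]
are Dwyer-Kan equivalences. Since $\SOp(\Sset)$ is right proper, they induce Quillen equivalences of slice categories. Now apply Theorem \ref{main1}(4).
\end{proof}

\begin{example}[Planar and Symmetric Cases]
The operad $K\P$ is the associative operad, and $K\S$ is the Barratt-Eccles operad. A model structure is determined by its cofibrations and fibrant objects. So in these two cases Theorem \ref{model} gives the model structures used in \cite{dh} and \cite{cm11}.\dqed
\end{example}

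\begin{example}[Braided and Ribbon Cases]
The universal covers of the little $2$-disc operad and of the framed little $2$-disc operad are a braided operad and a ribbon operad, respectively. They have free actions and contractible entries, and their symmetrizations are the original operads \cite{fie,sw,yau}. Apply Corollary \ref{slice} to their singular complexes. We find that $\infty$-braided operads are equivalent to $\infty$-symmetric operads over $E_2$, and that $\infty$-ribbon operads are equivalent to $\infty$-symmetric operads over the framed $E_2$-operad.

By Lemma \ref{cells}(2), the coherent nerves of the two universal covers map to the point by acyclic fibrations. So these examples from \cite{yau} are the terminal objects of their homotopy theories.\dqed
\end{example}

\begin{example}[Cactus Case]
Every $\infty$-cactus operad is weakly equivalent to the coherent nerve of an entrywise Kan cactus operad, which is unique up to a zig-zag of Dwyer-Kan equivalences. These objects are equivalent to $\infty$-symmetric operads over $K\mathsf{Cac}$, whose $n$th entry is a classifying space of the $n$th pure cactus group.\dqed
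\end{example}

\end{document}
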